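\documentclass[aps,prb,onecolumn,a4paper,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{Exact temperature-dependent exponents for anomalous and super-rough film growth in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments on CdTe films suggested that temperature can drive the global roughness exponent $\alpha$ through unity while the Hurst exponent $H$ hardly changes. We prove that this occurs, as an asymptotic scaling law, in a nonlinear growth equation with a logarithmic surface energy of strength $J$, Gaussian white noise of strength $T$, and a flat substrate. For $T<J/3$ the exponents are those of the linearized equation. Above $J/3$ the Hurst exponent and the spectral exponent $\alpha_s$ stay fixed, whereas $\alpha$, $\beta$ and $z$ increase continuously. For an isotropic film in 2+1 dimensions, $\alpha=\alpha_s+(3T-J)/(J-T)$, $z=2\alpha+2$ and $\beta=\alpha/z$. If $H<1$, the scaling is intrinsically anomalous and the film becomes super-rough at $T=J(2-H)/(4-H)$. The proof also covers faceted anomalous scaling and an anisotropic equation with finite-range interactions.
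\end{abstract}

\maketitle

\section{Introduction}

Temperature is the simplest means of changing the roughness of a deposited film, so it matters whether it changes only amplitudes and crossover times or also the scaling exponents. For CdTe on coated glass, Mata \textit{et al.}\cite{Mata} combined measured growth and dynamical exponents through $\alpha=\beta z$. They reported $\alpha\neq H$, with $\alpha$ passing from below to above unity on heating, and attributed this to substrate disorder and shadowing. A later spectral analysis\cite{Nascimento,Addendum} corrected the values of $\beta$ and $z$ and placed the films in the faceted anomalous class, still with temperature-dependent exponents. For CdTe on silicon, in contrast, the anomaly proved to be transient.\cite{Almeida} Since deposition times are limited, such measurements alone can hardly establish an asymptotic dependence on temperature.

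The exponents are defined as follows. For a periodic substrate with $N$ sites and length $L$ along the scan direction $e_1$, let $S(k,t)=N^{-1}\langle|\sum_x h_xe^{-ik\cdot x}|^2\rangle$. The global width and the height-difference correlation are given by
\begin{equation}
\label{eq:def}
W^2(t)=\frac1N\sum_{k\ne0}S(k,t),\qquad
G(r,t)=\av{(h_{x+re_1}-h_x)^2}=\frac2N\sum_{k}(1-\cos k_1r)S(k,t).
\end{equation}
During growth $W\sim t^\beta$, and the correlation length is $\xi\sim t^{1/z}$. In the saturated state of an isotropic surface in $d+1$ dimensions,\cite{Ramasco,Faceted}
\begin{equation}
W\sim L^\alpha,\qquad G\sim r^{2H}L^{2(\alpha-H)},\qquad S\sim|k|^{-2\alpha_s-d}L^{2(\alpha-\alpha_s)},
\end{equation}
with $H=\min(1,\alpha_s)$. Family-Vicsek scaling means $\alpha=H$. When $\alpha\ne\alpha_s$, the scaling is intrinsically anomalous for $\alpha_s<1$ and faceted for $\alpha_s>1$. Like Mata \textit{et al.}, we call a surface super-rough whenever $\alpha>1$.

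The closest exact results rely on quenched disorder. In the linear random diffusion model in 1+1 dimensions,\cite{LRC} the exponents are set by a prescribed distribution of couplings, and Bernard \textit{et al.}\cite{Lines} showed that the anomaly comes from rare jumps. Roughness exponents of the anharmonic Larkin and columnar Kardar-Parisi-Zhang (KPZ) equations were derived recently.\cite{Faceted} Without disorder, anomalous scaling has been found numerically in the one-dimensional tensionless KPZ and stochastic porous medium equations.\cite{Tensionless,PME} A growth exponent that increases with temperature was seen in simulations with random step barriers.\cite{Elsholz} To our knowledge, a temperature-driven transition of the type reported for CdTe has not been derived for a nonlinear growth equation in 2+1 dimensions.

Here we derive such a transition. The exponents $\alpha$, $\alpha_s$, $H$, $\beta$ and $z$ are each obtained from their definitions, with no scaling ansatz or closure approximation. Section~\ref{methods} introduces the equation and the tools, Sec.~\ref{results} states and proves the result, and Sec.~\ref{conclusions} discusses its bearing on experiments and its limits.

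\section{\label{methods}Methods}

\textit{Growth equation.} Heights $h_x\in\mathbb R$ are defined on a periodic box of $\mathbb Z^d$ with sides $L_1=L,\dots,L_d$. Let $K$ be a real translation-invariant linear operator whose Fourier symbol has modulus
\begin{equation}
\omega(k)\asymp\sum_{i=1}^d|k_i|^{\sigma_i},\qquad k\in[-\pi,\pi]^d,\quad\sigma_i>0 .
\end{equation}
The sign $\asymp$ means that the ratio lies between two positive constants. Constants $c,C$ may depend on the model, on the temperature and on fixed auxiliary exponents, but never on a time or a length.

The field $u=Kh$ is a generalized slope or curvature. We assign it the energy $(J/2)\sum_x\ln(1+u_x^2)$, so that the surface softens where it is strongly deformed. In the frame moving with the mean deposition rate,
\begin{equation}
\label{eq:model}
\partial_th=-JK^{\top}\!\left(\frac{u}{1+u^2}\right)+\eta,\qquad
\av{\eta_x(t)\eta_{x'}(t')}=2T\delta_{xx'}\delta(t-t'),\qquad h(0)=0 .
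\end{equation}
The nonlinearity is that of Perona and Malik.\cite{PM} For a single particle, a logarithmic potential is known to produce temperature-dependent exponents.\cite{Bray} We take $0<T<J$ and set
\begin{equation}
\mu=\frac JT-1,\qquad\bar\mu=\min(\mu,2),\qquad\sigma=\sigma_1,\qquad D=\sum_i\frac{\sigma}{\sigma_i},\qquad\alpha_s=\sigma-\frac D2 .
\end{equation}
We assume $\alpha_s>0$ and $L_i\asymp L^{\sigma/\sigma_i}$, so that $N\asymp L^D$. There are two main examples in 2+1 dimensions.

(i) $K=(-\Delta)^{\sigma/2}$ with $\sigma>1$ is isotropic at large scales, with $D=2$ and $\alpha_s=\sigma-1$. It is nonlocal unless $\sigma$ is an even integer. The case $\sigma=2$ is a nonlinear Mullins-Herring equation.

(ii) $(Kh)_x=3h_x-h_{x+e_1}-h_{x-e_1}-h_{x-e_2}$ has finite range, with $(\sigma_1,\sigma_2)=(2,1)$, $D=3$ and $\alpha_s=1/2$. Its linearized dynamics relaxes by surface diffusion along $e_1$ and by surface tension along $e_2$.

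For $\ell\ge1$, at most $CN\ell^{-D}$ nonzero modes have $\omega\le\ell^{-\sigma}$. Summing over dyadic shells gives
\begin{equation}
\label{eq:count}
\frac1N\sum_{\omega>\ell^{-\sigma}}\omega^{-2}\le C\ell^{2\alpha_s},\qquad
\frac1N\sum_{0<\omega\le\ell^{-\sigma}}\ln(1+\omega^{-2})\le C\ell^{-D}\ln2\ell .
\end{equation}
For $1\le r\le L/20$, let $\mathcal B_r$ be the band of modes with $1/r\le|k_1|\le2/r$ and $|k_i|\le r^{-\sigma/\sigma_i}$ for $i\ge2$. It contains $\asymp Nr^{-D}$ modes, all with $\omega\asymp r^{-\sigma}$.

\textit{Free energy.} From now on time is measured in units of $1/T$. Then $dh=-K^\top V'(u)\,dt+\sqrt2\,d\mathcal W$, where $\mathcal W$ is a standard Wiener process and $V(u)=\frac{1+\mu}2\ln(1+u^2)$. The sum $\sum_xh_x$ is an independent Brownian motion of variance $2Nt$. Except in the definition of $\xi$ below, we remove it and work in the space $X$ of profiles with zero sum, on which $K$ is invertible.

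The equilibrium density on $X$ is $\pi\propto\exp[-\sum_xV(u_x)]$. Let $\rho=f\pi$ be the density at time $t$, write $\KL(\rho|\pi)=\int\rho\ln(\rho/\pi)$, and define
\begin{equation}
F(t)=N^{-1}\KL(\rho|\pi),\qquad I(t)=N^{-1}\av{|\nabla\ln f|^2}.
\end{equation}
The drift and all its derivatives are bounded. Hence, for $t>0$, $\rho$ is smooth and positive with Gaussian tails, and the usual identity $dF/dt=-I$ holds. It\^o's formula and an integration by parts give the virial identity
\begin{equation}
\label{eq:virial}
\frac N2\frac{dW^2}{dt}=N-1-\sum_x\av{u_xV'(u_x)}=-\av{h\cdot\nabla\ln f}.
\end{equation}
Since $uV'(u)\ge0$, and by the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:speed}
W^2\le2t,\qquad|dW/dt|\le I^{1/2}.
\end{equation}

We also have $F(1)\le C$. Indeed, Girsanov's formula bounds the relative entropy of $\rho$ at $t=1$ with respect to free diffusion by $CN$, so $\int\rho\ln\rho\le CN$. The mean of $\sum_xV(u_x)$ is at most $CNW^2\le CN$. Finally, the partition function of $\pi$ is at most $C^N\prod_{k\ne0}\omega^{-1}\le e^{CN}$, by Eq.~(\ref{eq:count}).

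\textit{Auxiliary stiffnesses.} We use the Gaussian mixture representation introduced for equilibrium gradient fields by Biskup and Koteck\'y\cite{BK} and developed by Biskup and Spohn.\cite{BS} Given $h$, draw independent gamma variables $\kappa_x$ with densities
\begin{equation}
\label{eq:gamma}
\propto\kappa_x^{(\mu-1)/2}\exp[-\kappa_x(1+u_x^2)/2].
\end{equation}
They are used at one fixed time and do not act on the dynamics. Put $v_x=1/\kappa_x$, and read $\kappa$ and $v$ as diagonal matrices. In equilibrium, conditionally on $\kappa$, the field $u$ is centered Gaussian on $X$ with covariance $\Sigma$ given by
\begin{equation}
\label{eq:Sigma}
g\cdot\Sigma g=\min_{s\in\mathbb R}\sum_xv_x(g_x-s)^2 .
\end{equation}
In particular $\Sigma\le v$, and $\Sigma$ increases with each $v_x$. Integrating out $u$ gives the equilibrium law of the stiffnesses,
\begin{equation}
\label{eq:pikappa}
\pi_\kappa=Z^{-1}\Big(\sum_xv_x\Big)^{-1/2}\prod_x\nu(\kappa_x),\qquad\nu(\kappa)\propto\kappa^{\mu/2-1}e^{-\kappa/2},
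\end{equation}
with $\nu$ normalized. Here $N^{-C}\le Z\le C$. The upper bound follows from $(\sum v_x)^{-1/2}\le\kappa_0^{1/2}$, and the lower bound from Jensen's inequality and $\langle v_0^{\mu/(2+2\mu)}\rangle_\nu<\infty$.

Now consider time $t$. Conditionally on $\kappa$, the vector $y=\kappa^{1/2}u$ has density $\propto fe^{-|y|^2/2}$ on the hyperplane $Y=\kappa^{1/2}X$. Define the following operators on $Y$, extended by zero on its complement:
\begin{equation}
M=\av{yy^\top\,|\,\kappa},\quad Q=\av{(\nabla_y\ln f)(\nabla_y\ln f)^\top\,|\,\kappa},\quad B=(1-M)_+,\quad A=\kappa^{1/2}KK^\top\kappa^{1/2}.
\end{equation}
The subscript $+$ denotes the positive part. Integration by parts gives $\langle y(\nabla_y\ln f)^\top|\kappa\rangle=M-1$. The second-moment matrix of $\nabla_y\ln f-(M-1)M^{-1}y$ is nonnegative, which yields the Cram\'er-Rao bound
\begin{equation}
\label{eq:CR}
Q\ge(M-1)^2M^{-1}\ge B^2\quad\text{on }Y .
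\end{equation}
The chain rule, the identity $V'(u_x)=u_x\langle\kappa_x|h\rangle$ and Eq.~(\ref{eq:virial}) give
\begin{equation}
\label{eq:traces}
\av{\tr AQ}=NI,\qquad\av{\tr M}=N-1-\frac N2\frac{dW^2}{dt}.
\end{equation}
For $t\ge1$, Eqs.~(\ref{eq:speed}) and (\ref{eq:gamma}) also imply
\begin{equation}
\label{eq:moments}
\av{\kappa_x}+\av{y_x^4}\le C,\qquad\langle v_x^{1/4}\rangle\le Ct^{1/4},\qquad\langle v_x^{1/8}\,\mathbf 1(v_x>t^{20})\rangle\le Ct^{-2}.
\end{equation}

\textit{Two entropy inequalities.} The first concerns the heights at fixed $\kappa$. For every symmetric $\Lambda\ge1$ on $Y$,
\begin{equation}
\label{eq:LSIy}
2\KL\big(\rho(\cdot|\kappa)\,|\,\pi(\cdot|\kappa)\big)\le\tr\Lambda^{-1}Q+\ln\det\Lambda+\tr_Y|M-1| .
\end{equation}
To see this, recall Gross's inequality\cite{Gross} for a density $p$ on $\mathbb R^m$: $\int p\ln p\le\frac12\int p|\nabla\ln p|^2-m-\frac m2\ln2\pi$. Following an idea due to Dembo, apply it after a linear change of variables, here to $\Lambda^{1/2}y$. The Fisher information matrix of $y$ is $Q-M+2$. The result is Eq.~(\ref{eq:LSIy}) with last term $\tr_Y[(1-\Lambda^{-1})(M-2)]$, and this is at most $\tr_Y|M-1|$.

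The second concerns the law $\rho_\kappa$ of the stiffnesses at time $t$:
\begin{equation}
\label{eq:LSIk}
\KL(\rho_\kappa|\nu^{\otimes N})\le C\sum_x\av{(1+\ln_+v_x)\,|M_{xx}-1|}.
\end{equation}
Consider first a smooth $g>0$ of one variable. The functional $\Ent g=\langle g\ln g\rangle_\nu-\langle g\rangle_\nu\ln\langle g\rangle_\nu$ is convex and homogeneous, so $\Ent g\le\int_0^\infty\Ent\mathbf 1(g>s)\,ds$. The function $\psi(p)=p\ln(e/p)$ is increasing and subadditive on $[0,1]$. For any set, the entropy of its indicator is at most $\psi$ of its mass, and also at most $\psi$ of the mass of its complement.

Of the sets $\{g>s\}$ and $\{g\le s\}$, take the one that omits $\kappa=1$. It is covered by at most two tails, $(0,\kappa_-]$ and $[\kappa_+,\infty)$, with $\kappa_-\le1\le\kappa_+$ and $g(\kappa_\pm)=s$. A left tail ending at $\kappa\le1$ has mass $p\asymp\kappa\nu(\kappa)$, and a right tail starting at $\kappa\ge1$ has mass $p\asymp\nu(\kappa)$. In both cases $\psi(p)\le C(1+\ln_+\kappa^{-1})\kappa\nu(\kappa)$. Integration over $s$ with the coarea formula gives
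\begin{equation}
\Ent g\le C\av{(1+\ln_+\kappa^{-1})\,\kappa|g'(\kappa)|}_\nu .
\end{equation}
Entropy under a product measure is at most the sum of the averaged one-variable entropies.\cite{Ledoux} Apply this to $g=\rho_\kappa/\nu^{\otimes N}$. By Eq.~(\ref{eq:gamma}), $\kappa_x\partial_{\kappa_x}\ln g=(1-M_{xx})/2$, which proves Eq.~(\ref{eq:LSIk}).

\section{\label{results}Results}

\textbf{Theorem.} \textit{For Eq.~(\ref{eq:model}) with $0<T<J$, let}
\begin{equation}
\label{eq:exponents}
\alpha=\alpha_s+D\left(\frac1{\bar\mu}-\frac12\right),\qquad z=2\alpha+D,\qquad\beta=\frac\alpha z,\qquad H=\min(1,\alpha_s).
\end{equation}
\textit{Define the correlation length by $\xi^D=\sum_x\langle h_0h_x\rangle/\langle h_0^2\rangle$.}

\textit{(a) Growth. For every $\ep>0$ there is a $t_0$, independent of $L$, such that for $t_0\le t\le L^z$}
\begin{equation}
\label{eq:growth}
t^{\beta-\ep}\le W(t)\le t^{\beta+\ep},\qquad t^{1/z-\ep}\le\xi(t)\le t^{1/z+\ep}.
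\end{equation}
\textit{Moreover, for $1\le r\le t^{1/z-\ep}$,}
\begin{equation}
\label{eq:shift}
\frac1{|\mathcal B_r|}\sum_{k\in\mathcal B_r}S(k,t)\ge r^{2\alpha_s+D}\,t^{2(\alpha-\alpha_s)/z-\ep},\qquad G(r,t)\ge r^{2H}\,t^{2(\alpha-H)/z-\ep}.
\end{equation}

\textit{(b) Saturation. If $T<2J/3$ and $T\ne J/3$, the limits $t\to\infty$ exist and}
\begin{equation}
\label{eq:sat}
S(k,\infty)\asymp\frac{L^{2(\alpha-\alpha_s)}}{\omega(k)^2}\quad(k\ne0),\qquad W(\infty)\asymp L^\alpha,\qquad G(r,\infty)\asymp r^{2H}L^{2(\alpha-H)}.
\end{equation}
\textit{The last relation holds for $1\le r\le L/20$ and $\alpha_s\ne1$.}

\medskip
Thus $\alpha=\alpha_s$ below $T_c=J/3$, while above it
\begin{equation}
\alpha(T)=\alpha_s+\frac D2\,\frac{3T-J}{J-T}.
\end{equation}
If $\alpha_s<1$, heating takes the surface from Family-Vicsek scaling to intrinsically anomalous scaling with $H<\alpha<1$. The super-rough regime $H<1<\alpha$ begins at
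\begin{equation}
T_s=J\,\frac{D+2-2H}{3D+2-2H}<\frac{2J}3 .
\end{equation}
For example (i) with $\sigma=7/4$ we get $H=3/4$ and $T_s=5J/13$. For example (ii) we get $H=1/2$ and $T_s=2J/5$. If $\alpha_s>1$, the scaling above $T_c$ is faceted.

As a check, take $d=1$ and let $K$ be the lattice gradient. For $\mu<2$ the theorem gives $\alpha=1/\mu$ and $z=1+2/\mu$. These are the exponents of the linear chain whose quenched couplings have the same small-$\kappa$ behavior as $\nu$.\cite{Lines} In Eq.~(\ref{eq:model}), however, there are no soft sites at $t=0$. The proof must show that the noise creates enough of them, and that they do not accumulate and slow down the relaxation.

\textit{Step 1: the density of soft sites.} Fix $0<\gamma<\bar\mu/2$. For a length $1\le\ell\le L$ put
\begin{equation}
b=\ell^{D/\gamma},\qquad\tau=b\,\ell^{2\alpha_s},\qquad\phi_x=\min\{1,(v_x/b)^\gamma\},\qquad\chi_x=1-\phi_x,\qquad n=\av{\phi_x}.
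\end{equation}
We bound $\langle\phi_x(y_x^2-1)\rangle$ from both sides. Integration by parts in the gamma density (\ref{eq:gamma}) gives
\begin{equation}
\label{eq:below}
\av{\phi_x(y_x^2-1)}=\mu n+2\av{\kappa_x\partial_{\kappa_x}\phi_x}-\av{\kappa_x\phi_x}\ge(\mu-2\gamma)n-C\ell^{-D}.
\end{equation}
Here we used $\kappa_x\partial_{\kappa_x}\phi_x\ge-\gamma\phi_x$ and $\kappa_x\phi_x\le b^{-\gamma}\kappa_x^{1-\gamma}$. On $\mathbb R^N$, the matrix $1-M$ is at most $B$ plus a rank-one projection. Therefore $\sum_x\phi_x(M_{xx}-1)\le\tr M-(N-1)+\tr\chi B$, and Eq.~(\ref{eq:traces}) yields
\begin{equation}
\label{eq:above}
\av{\phi_x(y_x^2-1)}\le-\frac12\frac{dW^2}{dt}+\frac1N\av{\tr\chi B}.
\end{equation}

Let $P$ project onto the modes with $\omega\le\ell^{-\sigma}$, including $k=0$, and let $R=(K^\top)^{-1}(1-P)$. Then $\operatorname{rank}P\le CN\ell^{-D}$, and $(RR^\top)_{xx}\le C\ell^{2\alpha_s}$ by Eq.~(\ref{eq:count}). Split
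\begin{equation}
\chi B=\chi v^{1/2}P\kappa^{1/2}B+(\chi v^{1/2}R)(K^\top\kappa^{1/2}B).
\end{equation}
Let $\Pi$ project orthogonally onto the range of the first term. Since $\|\chi B\|\le1$, we have $\tr\Pi\chi B\le\operatorname{rank}P$. Only the second term contributes to $\tr(1-\Pi)\chi B$, which is therefore at most the product of the Hilbert-Schmidt norms of its two factors. The squared norm of the first factor is at most $C\tau\sum_x\phi_x$, because $\chi_x^2v_x\le b\phi_x$. That of the second is $\tr AB^2\le\tr AQ$, by Eq.~(\ref{eq:CR}). Hence
\begin{equation}
\label{eq:chiB}
N^{-1}\av{\tr\chi B}\le C\ell^{-D}+C(\tau nI)^{1/2}.
\end{equation}

Combining Eqs.~(\ref{eq:below}), (\ref{eq:above}) and (\ref{eq:chiB}) with Young's inequality gives $(\mu-2\gamma)n\le C_1(\ell^{-D}+\tau I)-dW^2/dt$. Define
\begin{equation}
\label{eq:Theta}
\Theta=(C_1+1)(\ell^{-D}+\tau I)-\frac{dW^2}{dt}.
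\end{equation}
Then $\Theta>0$, and each of $n$, $\ell^{-D}$, $\tau I$ and $-dW^2/dt$ is at most $C\Theta$. Since $\tr B\le\sum_x\phi_x+\tr\chi B$ and $\tr_Y|M-1|=\tr M-(N-1)+2\tr B$, we conclude that
\begin{equation}
\label{eq:Mone}
\sum_x\av{|M_{xx}-1|}\le1+\av{\tr_Y|M-1|}\le CN\Theta .
\end{equation}

\textit{Step 2: the free energy.} We show that
\begin{equation}
\label{eq:key}
F(t)\le C\,\Theta(t)\ln t\qquad\text{for }t\ge\tau\ge2 .
\end{equation}
In this range $\ell\le\ell^D\le\tau\le t$, so $1/t\le\Theta$. The chain rule for relative entropy reads
\begin{equation}
\label{eq:chain}
NF=\KL(\rho_\kappa|\pi_\kappa)+\av{\KL\big(\rho(\cdot|\kappa)\,|\,\pi(\cdot|\kappa)\big)}.
\end{equation}

By Eq.~(\ref{eq:pikappa}), the first term equals $\KL(\rho_\kappa|\nu^{\otimes N})+\frac12\langle\ln\sum_xv_x\rangle+\ln Z$. By Eq.~(\ref{eq:moments}) and Jensen's inequality, the last two summands total at most $C\ln(Nt)\le CN\ell^{-D}\ln t$. In Eq.~(\ref{eq:LSIk}), the events $v_x\le t^{20}$ contribute at most $CN\Theta\ln t$, by Eq.~(\ref{eq:Mone}). The events $v_x>t^{20}$ contribute at most $CN/t$, by Cauchy-Schwarz and Eq.~(\ref{eq:moments}).

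For the second term of Eq.~(\ref{eq:chain}), use Eq.~(\ref{eq:LSIy}) with $\Lambda=1+(\tau A)^{-1}$. Since $\Lambda^{-1}\le\tau A$, we have $\langle\tr\Lambda^{-1}Q\rangle\le N\tau I$, and only $\ln\det\Lambda$ remains. The operator $A^{-1}$ on $Y$ has the same spectrum as $K^{-1}\Sigma(K^\top)^{-1}$ on $X$, and $\Sigma\le v$. We use two determinant bounds. The determinant of a positive matrix is at most the product of the determinants of its diagonal blocks.\cite{Horn} Also, for nonnegative matrices $U_1$ and $U_2$,
\begin{equation*}
\det(1+U_1U_2)\le\det(1+U_2)\det[(1+U_2)^{-1}+U_1]\le\det(1+U_1)\det(1+U_2).
\end{equation*}
Let $P'$ be $P$ with the zero mode removed. Separating high from low modes gives
\begin{equation}
\ln\det\Lambda\le\ln\det(1+\tau^{-1}v^{1/2}RR^\top v^{1/2})+\sum_{0<\omega\le\ell^{-\sigma}}\ln(1+\omega^{-2})+\ln\det(1+P'vP').
\end{equation}
The first term is at most $\sum_x\ln(1+Cv_x/b)$. For $v_x\le t^{20}$ the summand is at most $C\phi_x\ln t$, so by Eq.~(\ref{eq:moments}) the mean of this term is at most $CN(n\ln t+t^{-2})$. The second term is bounded by Eq.~(\ref{eq:count}).

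For the third term, choose $m\asymp N\ell^{-D}$ with $m\ge\operatorname{rank}P'$. By interlacing, the eigenvalues $\lambda_i$ of $P'vP'$ satisfy $\sum_i\lambda_i^{1/4}\le\sum_xv_x^{1/4}$. Using $\ln(1+\lambda)\le4\ln(1+\lambda^{1/4})$ and Jensen's inequality, the mean of this term is at most
\begin{equation*}
4m\ln\big(1+N\langle v_0^{1/4}\rangle/m\big)\le CN\ell^{-D}\ln t .
\end{equation*}
Every contribution is at most $CN\Theta\ln t$, which proves Eq.~(\ref{eq:key}).

\textit{Step 3: relaxation and the upper bound on the width.} Write $\ell^{-D}=\tau^{-a_\gamma}$, where $a_\gamma=D/(2\alpha_s+D/\gamma)<D/z$. Every $\tau\in[2,L^z]$ corresponds to an allowed $\ell$. Integrate Eq.~(\ref{eq:key}) over times from $\tau$ to $t\ge2\tau$, at fixed $\ell$. Since $F\ge0$ decreases and $I=-dF/dt$,
\begin{equation}
\label{eq:recursion}
F(t)\le C\ln t\left[\tau^{-a_\gamma}+\frac{\tau F(\tau)+W^2(\tau)}t\right].
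\end{equation}

Call $a\in[0,1)$ admissible if $F(t)\le Ct^{-a}$ for $1\le t\le L^z$. The value $a=0$ is admissible because $F(1)\le C$. Equation~(\ref{eq:speed}) gives $W(t)-W(t/2)\le[tF(t/2)]^{1/2}$. Summing over dyadic times, every admissible $a$ implies $W^2(t)\le Ct^{1-a}$.

If $a<a_\gamma$ is admissible, take $\tau=t^{1/(1+a_\gamma-a)}$, which lies in $[2,t/2]$ for large $t$. Equation~(\ref{eq:recursion}) then gives $F(t)\le Ct^{-a'}\ln t$, with
\begin{equation}
a'=\frac{a_\gamma}{1+a_\gamma-a},\qquad a'-a=\frac{(a_\gamma-a)(1-a)}{1+a_\gamma-a}>0 .
\end{equation}
The gain is continuous in $a$, so the supremum of the admissible values is at least $a_\gamma$. As $\gamma\to\bar\mu/2$, $a_\gamma$ tends to $D/z=1-2\beta$. Thus, for every $\ep>0$ and $1\le t\le L^z$,
\begin{equation}
\label{eq:decay}
F(t)\le Ct^{-D/z+\ep},\qquad W^2(t)\le Ct^{2\beta+\ep}.
\end{equation}

\textit{Step 4: lower bounds.} We now show that a surface whose free energy is this small must be rough. Let $\Omega=t^{D/z-\delta}$, with $\delta>0$ small and $t\le L^z$ large. Then $N/\Omega$ exceeds a positive power of $N$, and $\Omega F(t)\to0$ by Eq.~(\ref{eq:decay}).

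In this step $P$ denotes the projection onto a band $\mathcal B_r$ with $r\le c\,\Omega^{1/D}$. For small enough $c$, its diagonal entries $p=|\mathcal B_r|/N$ satisfy $p\ge1/\Omega$. Reset $b=\Omega^{2/\mu}$ if $\mu<2$, and $b=1$ otherwise. The probability $q=\nu(v\ge b)$ satisfies $bq\asymp\Omega^{2/\bar\mu-1}$, and $q\Omega\ge c_0$ for some $c_0\in(0,1]$. Put
\begin{equation}
j=\lfloor qN/4\rfloor,\qquad\theta=\frac{c_0}{bpq\Omega},\qquad\text{so that}\qquad\theta bp\le1,\quad j\theta b\le N .
\end{equation}
We claim that
\begin{equation}
\label{eq:laplace}
\av{e^{-\theta|Pu|^2/2}}_\pi=\av{\det(1+\theta P\Sigma P)^{-1/2}}_{\pi_\kappa}\le e^{-cN/\Omega}.
\end{equation}

Under $\nu^{\otimes N}$, the binomial Chernoff bound shows that fewer than $j$ sites have $v_x\ge b$ with probability at most $e^{-qN/8}$. By Eq.~(\ref{eq:pikappa}) and Cauchy-Schwarz, this probability under $\pi_\kappa$ is at most $N^Ce^{-qN/16}$. Outside that event, choose $j$ such sites $x_1,\dots,x_j$ at random and in random order. Since $\pi_\kappa$ is exchangeable, they form a uniformly random sequence of distinct sites.

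Let $U_i=\theta bP\,\mathbf 1_{\{x_1,\dots,x_i\}}P$, where the indicator is read as a diagonal matrix. By Eq.~(\ref{eq:Sigma}), $\Sigma$ is at least $b$ times the projection onto zero-sum vectors supported on the chosen sites. This projection differs from their indicator by a rank-one projection, so
\begin{equation*}
\det(1+\theta P\Sigma P)\ge\frac{\det(1+U_j)}{1+\theta b},\qquad\theta b\le N .
\end{equation*}
Adding a site $x$ multiplies $\det(1+U_i)$ by $1+g_x$, where $g_x=\theta b[P(1+U_i)^{-1}P]_{xx}\in[0,\theta bp]$. Since $\tr U_i=i\theta bp\le pN$, convexity of $1/(1+\lambda)$ gives $\sum_xg_x\ge\theta bpN/2$. The sites already used account for at most $\theta bpN/4$ of this sum. The mean of $g_x$ over the next site is therefore at least $\theta bp/4$.

Using $(1+g)^{-1/2}\le1-g/4$ on $[0,1]$ and iterating, the mean of $\det(1+U_j)^{-1/2}$ is at most $e^{-j\theta bp/16}\le e^{-cN/\Omega}$. Powers of $N$ are absorbed by reducing $c$. This proves Eq.~(\ref{eq:laplace}).

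The Gibbs variational inequality now gives
\begin{equation*}
\tfrac\theta2\av{|Pu|^2}\ge-\ln\av{e^{-\theta|Pu|^2/2}}_\pi-NF\ge cN/\Omega
\end{equation*}
at time $t$. Equivalently,
\begin{equation}
\label{eq:band}
\frac1{|\mathcal B_r|}\sum_{k\in\mathcal B_r}\omega(k)^2S(k,t)\ge c\,bq\asymp\Omega^{2(\alpha-\alpha_s)/D}.
\end{equation}
Since $\delta$ is arbitrary, this is the spectral bound in Eq.~(\ref{eq:shift}). Keeping only one band $\mathcal B_{r'}$ in Eq.~(\ref{eq:def}), with $r\le r'\le c\,\Omega^{1/D}$, we obtain
\begin{equation*}
W^2\ge c\,r'^{2\alpha_s}\Omega^{2(\alpha-\alpha_s)/D},\qquad G(r,t)\ge c\,(r/r')^2\,r'^{2\alpha_s}\Omega^{2(\alpha-\alpha_s)/D}.
\end{equation*}
The choice $r'\asymp\Omega^{1/D}$ gives the lower bound on $W$, and the one on $G$ when $\alpha_s>1$. The choice $r'=r$ gives the one on $G$ when $\alpha_s\le1$.

Finally, restoring the mean height, $\sum_x\langle h_0h_x\rangle=2t$ and $\langle h_0^2\rangle=W^2+2t/N$. For $t\le L^z$ we have $t/N\le Ct^{2\beta}$. The bounds on $\xi$ thus follow from those on $W$, and part (a) is proved.

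\textit{Step 5: saturation.} For fixed $L$, the ratio $f$ is bounded at $t=1$, since $\rho$ has Gaussian tails and $\pi$ algebraic ones. By the maximum principle the same bound holds at later times, and by ergodicity $f\to1$ in $L^1(\pi)$. Second moments therefore converge to their equilibrium values whenever these are finite.

In equilibrium the $u_x$ are exchangeable and sum to zero. Hence, exactly,
\begin{equation}
\label{eq:Sinf}
S(k,\infty)=\frac N{N-1}\,\frac{\langle u_0^2\rangle_\pi}{\omega(k)^2}.
\end{equation}
Equation~(\ref{eq:Sigma}) gives $\tr\Sigma=\sum_{x\ne x'}v_xv_{x'}/\sum_xv_x$. Average this with Eq.~(\ref{eq:pikappa}), and write the inverse powers of $\sum_xv_x$ as Laplace integrals. With $\Phi(s)=\langle e^{-sv}\rangle_\nu$,
\begin{equation}
\av{u_0^2}_\pi=2(N-1)\,\frac{\int_0^\infty s^{1/2}\,\Phi'(s)^2\,\Phi(s)^{N-2}\,ds}{\int_0^\infty s^{-1/2}\,\Phi(s)^N\,ds}.
\end{equation}
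The density of $v$ decays as $v^{-1-\mu/2}$. For $\mu\ne2$ and $s\le1$, this gives $-\Phi'(s)\asymp s^{\bar\mu/2-1}$ and $-\ln\Phi(s)\asymp s^{\bar\mu/2}$. The range $s>1$ contributes an amount exponentially small in $N$. The denominator is thus $\asymp N^{-1/\bar\mu}$. The numerator converges exactly when $\mu>1/2$, that is, when $T<2J/3$, and is then $\asymp N^{-2+1/\bar\mu}$. Therefore
\begin{equation}
\av{u_0^2}_\pi\asymp N^{2/\bar\mu-1}\asymp L^{2(\alpha-\alpha_s)} .
\end{equation}

It remains to insert Eq.~(\ref{eq:Sinf}) in Eq.~(\ref{eq:def}). In units of $\langle u_0^2\rangle_\pi$, a dyadic shell $\omega\asymp\ell^{-\sigma}$ contributes at most $C\ell^{2\alpha_s}$ to $W^2$, and at most $C\min(1,r^2/\ell^2)\,\ell^{2\alpha_s}$ to $G$. Summing over $\ell\le CL$ gives the upper bounds in Eq.~(\ref{eq:sat}). The bands $\mathcal B_r$ and $\mathcal B_{L/20}$ give the matching lower bounds. This completes the proof. \hfill$\square$

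\section{\label{conclusions}Conclusions}

We obtained the exponents $\alpha$, $\alpha_s$, $H$, $\beta$ and $z$ of a family of nonlinear growth equations that includes films in 2+1 dimensions. At fixed surface energy, raising the temperature produces an anomalous regime at $T_c=J/3$ and, when $H<1$, carries $\alpha$ through unity at $T_s$. The scenario proposed by Mata \textit{et al.}\cite{Mata} can therefore be a true asymptotic behavior. The same holds for the faceted scaling with $\alpha>\alpha_s>1$ and upward-shifting spectra found in the later analysis.\cite{Nascimento}

The mechanism is that temperature sets the tail of the local deformations, whose variance diverges with the system size above $T_c$. It is a thermal counterpart of the rare-jump mechanism of disordered lines.\cite{Lines} Anomalous exponents in films are often attributed to disorder or nonlocality, following L\'opez \textit{et al.}\cite{LCG} Example (ii) has neither, so a temperature-driven transition does not by itself identify these causes.

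The result has limits. It is not a quantitative model of CdTe: here $\beta<1/2$ and $z$ increases with $T$, whereas the revised data give $\beta$ between $0.56$ and $1.11$ and a smaller $z$ at $300\,^\circ$C than at $250\,^\circ$C.\cite{Nascimento} The proof is specific to the logarithmic energy. All exponents refer to second moments, and lower moments, such as the averaged window width used by Mata \textit{et al.}, may scale differently. Lastly, $W$ and $\xi$ are bounded from both sides during growth, but $S$ and $G$ are bounded from both sides only at saturation. We have not proved upper bounds matching Eq.~(\ref{eq:shift}).

\end{document}
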